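\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{\textbf{On two-point and multipoint boundary value problems for nonlinear ordinary differential equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}\maketitle

\textbf{Abstract:}\ \ We study the equation $y^{(n)}=f(x,y,\dots,y^{(n-1)})$ on an open interval, assuming only that $f$ is continuous and that solutions extend to the whole interval. We prove that uniqueness for the two-point conjugate problems implies uniqueness and existence for all conjugate problems. This was known for linear equations and for $n\leq3$. We assume no compactness condition, no growth condition and no uniqueness of initial value problems, and local two-point uniqueness is enough. In particular, for continuously differentiable $f$, all conjugate problems are uniquely solvable if and only if all variational equations are disconjugate. We also give an explicit real analytic equation for which the $(n-1,1)$ problems have at most one solution but need not have one. This disproves a conjecture of Eloe and Henderson.\\

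\section{Introduction}
Let $n\geq2$ and let $I=(a,b)$ be an open interval. We consider the equation
$$y^{(n)}=f(x,y,y',\dots,y^{(n-1)}),\ \ x\in I,\eqno(1.1)$$
where $f$ is continuous and every solution extends to $I$. An $r$-point conjugate problem consists of (1.1) and the conditions
$$y^{(j)}(x_i)=c_{ij},\ \ \ 0\leq j<m_i,\ \ 1\leq i\leq r,\eqno(1.2)$$
where $x_1<\dots<x_r$ lie in $I$ and $m_1+\dots+m_r=n$. For a linear equation, uniqueness for (1.2) gives existence by linear algebra. Lasota and Opial \cite{LO} found that for $n=2$ this survives in the nonlinear case, if uniqueness is assumed for all $x_1<x_2$. For general $n$, Hartman \cite{H58,H71} and Klaasen \cite{K73} obtained existence for all conjugate problems from three hypotheses: uniqueness for initial value problems, uniqueness for the $n$-point problems, and a compactness condition on uniformly bounded families of solutions. Jackson and Schrader later deduced the third hypothesis from the others (see Agarwal \cite{Ag}). Klaasen \cite{K76} removed the first one for problems with $n$ distinct points.

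The hypothesis of $n$-point uniqueness is much stronger, on its face, than what the linear theory requires. By results of Sherman \cite{S65} and Levin \cite{Le}, a linear equation is disconjugate, that is, no nontrivial solution has $n$ zeros counted with multiplicity, as soon as its two-point problems have unique solutions. This leads to the following problem: \emph{does uniqueness for the two-point conjugate problems of (1.1) imply uniqueness and existence for all conjugate problems?} Jackson \cite{J73a} gave a positive answer for $n=3$. For general $n$, with unique initial value problems, he proved the converse implication, from $n$ points to fewer points \cite{J73b}. Henderson and Jackson \cite{HJ} passed from $n-1$ points to $n$ points. As far as we know, the problem has remained open for $n\geq4$. The difficulty is that the known arguments depend on each other. Moving the zeros of a difference of solutions requires existence or compactness, and both of these have been derived from $n$-point uniqueness.

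The first objective of this paper is to give a positive answer for every $n$ (see Theorem 4.3). We do not assume uniqueness for initial value problems, and we use two-point uniqueness only for solutions with nearby initial data. The latter fact yields a criterion of Cartan--Hadamard type: when $f$ is continuously differentiable in $(y,\dots,y^{(n-1)})$, all conjugate problems are uniquely solvable exactly when all variational equations are disconjugate (see Corollary 4.4).

Our proof starts from the initial value problem and moves the boundary conditions away from the initial point one at a time, proving uniqueness and compactness in alternation. Uniqueness with $k-1$ conditions moved gives compactness for families bounded in $C^{n-k}$ (see Proposition 2.5). Here, like Jackson and Schrader, we use a theorem of Agronsky, Bruckner, Laczkovich and Preiss \cite{ABLP}. This weak compactness does not give existence. It does show that the initial data of the solutions satisfying $n-1$ of the next conditions form a connected set (see Lemma 3.1), and on this set local uniqueness becomes global.

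The second objective concerns the $(n-1,1)$ problems
$$y^{(i)}(x_1)=c_i,\ \ 0\leq i\leq n-2,\ \ \ \ y^{(j)}(x_2)=c_{n-1},\ \ \ \ x_1<x_2.\eqno(1.3)$$
Eloe and Henderson \cite{EH20} stated that, when initial value problems are uniquely and globally solvable, uniqueness for these problems alone (with $j=0,1$) implies existence. In \cite{EH22} they withdrew the proof and kept the statement as a conjecture. We show that the conjecture is false for every $n\geq8$. More precisely, for each $n\geq7$ we give an equation for which (1.3) has at most one solution whenever $j\leq n-7$, while existence fails on every interval (see Theorem 5.1). So the remaining two-point problems cannot be left out of our main theorem.

Section 2 contains the notation and the stability and compactness results. Uniqueness is treated in Section 3, existence in Section 4, and the counterexample in Section 5. In the appendix we pass from $n$ points to two points without uniqueness of initial value problems.

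\section{Some results on stability and compactness}
The following assumption is in force throughout the paper.
\begin{itemize}
\item (A$_{ext}$) (Extendability) $f:I\times\mathbf{R}^n\to\mathbf{R}$ is continuous, and every solution of (1.1) can be continued to all of $I$.
\end{itemize}
We write $J_my:=(y,y',\dots,y^{(m-1)})$. Let $\mathcal{S}$ be the set of solutions on $I$. Convergence in $\mathcal{S}$ means locally uniform convergence of $J_ny$. The order of a zero $x$ of $z\in C^n$ is the least $j<n$ with $z^{(j)}(x)\neq0$, and it is $n$ if there is no such $j$.

The entries of a tuple $X=(x_1,\dots,x_k)\in I^k$, $k\leq n$, are called nodes. They may be repeated, and their order is irrelevant. We write $(X,X')$ for a concatenation and, inside a tuple, $x^m$ for $m$ copies of $x$. We also use:

$[X]:=[\min X,\max X]$ and $\omega_X(x):=\prod_i(x-x_i)$;

$\varphi=\psi$ on $X$: at each node of multiplicity $\mu$, the function $\varphi-\psi$ has a zero of order at least $\mu$;

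$H_X\varphi$: the polynomial of degree less than $k$ which equals $\varphi$ on $X$;

$\varphi[X]$: the divided difference of $\varphi$ on $X$, that is, the coefficient of degree $k-1$ of $H_X\varphi$.

We recall three elementary facts. First, $H_X\varphi$ and $\varphi[X]$ are jointly continuous in $X$ and $\varphi\in C^{k-1}$. Second, if $z=0$ on $T$, then
$$z(x)=\omega_T(x)\,z[T,x],\ \ \textmd{and}\ \ z=0\ \textmd{on}\ (T,x)\Longleftrightarrow z[T,x]=0.\eqno(2.1)$$
Third, if $X_i'\to X'$ and $X_i''\to X''$, where $X'$ and $X''$ have no common node, then the convergence $H_{(X_i',X_i'')}\varphi_i\to H_{(X',X'')}\varphi$ can be checked on the two blocks separately. Indeed, on polynomials of the relevant degree the linear map $P\mapsto(H_{X'}P,H_{X''}P)$ is invertible and depends continuously on the nodes.\\\\
\textbf{Definition 2.1} A tuple $X\in I^n$ is called \textbf{determining} if any $u,v\in\mathcal{S}$ with $u=v$ on $X$ coincide on the interval $[X]$. A tuple $X\in I^k$, $k\leq n$, is called \textbf{solvable} if for every polynomial $P$ there is $y\in\mathcal{S}$ with $y=P$ on $X$.\\

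If $X$ is determining and $u=v$ on $X$, then $J_nu=J_nv$ at every point of $[X]$. The tuple $(x^n)$ is always determining and solvable, and a part of a solvable tuple is solvable. By (A$_{ext}$), Kamke's convergence theorem \cite[Chapter II, Theorem 3.2]{Hb} takes the following form.\\\\
\textbf{Lemma 2.2} \emph{Let $y_i\in\mathcal{S}$, and let the points $x_i$ lie in a compact subset of $I$. If $J_ny_i(x_i)$ is bounded, then $(y_i)$ has a subsequence converging in $\mathcal{S}$.}\\

When initial value problems have unique solutions, the next lemma is the usual consequence of invariance of domain. In the general case we apply Borsuk's proof of that theorem to approximating equations.\\\\
\textbf{Lemma 2.3} \emph{Let $X\in I^n$ be determining and $u\in\mathcal{S}$. Let $X_i\to X$, and let $\varphi_i$ be functions with $H_{X_i}\varphi_i\to H_Xu$.}

\emph{(i) For large $i$ there are $w_i\in\mathcal{S}$ with $w_i=\varphi_i$ on $X_i$, such that $(w_i)$ is relatively compact in $\mathcal{S}$ and $J_nw_i\to J_nu$ uniformly on $[X]$.}

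\emph{(ii) If moreover each $X_i$ is determining and $\varphi_i\in\mathcal{S}$, then $(\varphi_i)$ is relatively compact in $\mathcal{S}$ and $J_n\varphi_i\to J_nu$ uniformly on $[X]$.}\\\\
\emph{Proof.} Proof of (i): Fix $x_0\in[X]$ and a compact interval $K\subset I$ containing $[X]$ in its interior. Let $B$ be the closed unit ball about $\xi_0:=J_nu(x_0)$. By Lemma 2.2, the set $\mathcal{S}_B:=\{y\in\mathcal{S}:J_ny(x_0)\in B\}$ is compact, so its members satisfy $|J_ny|\leq M$ on $K$ for some $M$. Put $\tilde f(x,\xi):=f(x,\pi\xi)$, where $\pi$ is the projection onto the ball $\{|\xi|\leq M+1\}$. A solution of the $\tilde f$-equation with initial data in $B$ agrees with a member of $\mathcal{S}_B$ as long as $|J_ny|<M+1$. It therefore does so on all of $K$.

Mollify $\tilde f$ in $\xi$ and add a function of $x$ so that $u$ remains a solution. This gives uniformly bounded continuous functions $f_\varepsilon$, Lipschitz in $\xi$, which converge to $\tilde f$ uniformly on $K\times\mathbf{R}^n$. For $\xi\in B$, let $y_\xi^\varepsilon$ solve the $f_\varepsilon$-equation with $J_ny_\xi^\varepsilon(x_0)=\xi$. These functions form a bounded set in $C^n(K)$, and their $C^{n-1}(K)$-limit points as $\varepsilon\to0$ are restrictions of members of $\mathcal{S}_B$. The map $F_\varepsilon(\xi):=H_Xy_\xi^\varepsilon$ is continuous, takes values in an $n$-dimensional space, and satisfies $F_\varepsilon(\xi_0)=H_Xu$. There is $c>0$ such that for all small $\varepsilon$,
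$$|F_\varepsilon(\xi)-F_\varepsilon(\xi')|\geq c\ \ \ \textmd{whenever}\ \xi,\xi'\in B,\ |\xi-\xi'|=1.\eqno(2.2)$$
Otherwise, in the limit, we would get two solutions which are equal on $X$ and have different initial data at $x_0$. By (2.2), the homotopy
$$\theta\mapsto F_\varepsilon\Big(\xi_0+\frac{\theta}{1+\lambda}\Big)-F_\varepsilon\Big(\xi_0-\frac{\lambda\theta}{1+\lambda}\Big),\ \ \ |\theta|=1,\ 0\leq\lambda\leq1,$$
has no zero. At $\lambda=1$ it is an odd map. By Borsuk's theorem, $F_\varepsilon-H_Xu$ has odd degree on $B$, and its norm on $\partial B$ is at least $c$. For all large $i$, uniformly in $\varepsilon$, the map $\xi\mapsto H_{X_i}y_\xi^\varepsilon-H_{X_i}\varphi_i$ differs from $F_\varepsilon-H_Xu$ by less than $c$. Hence it has a zero in $B$. Letting $\varepsilon\to0$, we get $w_i\in\mathcal{S}_B$ with $w_i=\varphi_i$ on $X_i$. Every limit point $w$ of $(w_i)$ equals $u$ on $X$, so $J_nw=J_nu$ on $[X]$.

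Proof of (ii): We have $J_n\varphi_i=J_nw_i$ on $[X_i]$, so Lemma 2.2 gives relative compactness. The limit points are identified as in (i).\ \ $\Box$\\

We need the following theorem from \cite{ABLP}: if a continuous function on a compact interval agrees with each polynomial of degree at most $N$ on a finite set only, then it is $(N+1)$-convex or $(N+1)$-concave on some subinterval. This means that its divided differences of order $N+1$ have one sign there. Such a function is of class $C^{N-1}$ in the interior of the subinterval (see \cite{BW}). Take $N=n+2$, and let $P$ be either a polynomial or the function itself. We obtain\\\\
\textbf{Lemma 2.4} \emph{Let $g$ be continuous on an open interval. Then there are a point $x_*$ of this interval, a function $P$ of class $C^n$ near $x_*$, and a strictly monotone sequence $z_l\to x_*$ such that $g(z_l)=P(z_l)$ for all $l$.}\\

For $0\leq k\leq n-1$, we consider the property
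\begin{itemize}
\item (U$_k$) The tuple $(x^{n-k},T)$ is determining whenever $T\in I^k$ lies strictly on one side of $x$.
\end{itemize}
Note that (U$_0$) always holds. If all (U$_k$) hold, then every $X\in I^n$ is determining, as we see by taking $x=\min X$.\\\\
\textbf{Proposition 2.5} \emph{Let $1\leq m\leq n-1$ and assume (U$_{n-m-1}$). If $y_i\in\mathcal{S}$ and $J_{m+1}y_i$ is uniformly bounded on a nondegenerate interval, then $(y_i)$ has a subsequence converging in $\mathcal{S}$.}\\\\
\emph{Proof.} By the Arzel\`a--Ascoli theorem, we may assume that $y_i\to g$ in $C^{m-1}$ on a bounded open subinterval. Take $x_*$, $P$ and $(z_l)$ from Lemma 2.4. The divided differences of $g$ and $P$ on $(z_l,\dots,z_{l+j})$ are equal. Letting $l\to\infty$ for each $j<m$, we get $J_mg(x_*)=J_mP(x_*)$.

Put $Z_l:=(z_l,\dots,z_{l+m})$. These nodes are distinct, so $y_i[Z_l]\to g[Z_l]=P[Z_l]$ as $i\to\infty$. Choose increasing indices $i_l$ with $|y_{i_l}[Z_l]-P[Z_l]|<1/l$. By the mean value theorem, $m!\,y_{i_l}[Z_l]=y_{i_l}^{(m)}(x_l)$ for some $x_l\in[Z_l]$. It follows that
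$$x_l\to x_*\ \ \ \textmd{and}\ \ \ J_{m+1}y_{i_l}(x_l)\to J_{m+1}P(x_*).\eqno(2.3)$$

Next we apply Lemma 2.3(i) to the tuple $(x_*^n)$ and a solution with initial data $J_nP(x_*)$. It shows that $P$ can be interpolated by a solution on every $n$-tuple close enough to $(x_*^n)$. So we can fix a tuple $T$ consisting of $n-m-1$ distinct points of the sequence $(z_l)$, and $w\in\mathcal{S}$, such that $w=P$ on $X:=(x_*^{m+1},T)$. The tuple $T$ lies strictly on one side of $x_*$. Hence $X$ is determining, and so is $X_l:=(x_l^{m+1},T)$ for large $l$. At the nodes of $T$ we have $y_{i_l}\to g=w$. Together with (2.3), this gives $H_{X_l}y_{i_l}\to H_Xw$. Now Lemma 2.3(ii) completes the proof.\ \ $\Box$

\section{Uniqueness for multipoint problems}
We consider the following assumptions:
\begin{itemize}
\item (A$_{two}$) (Two-point uniqueness) Every $X\in I^n$ with exactly two distinct nodes is determining.
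\item (A$_{loc}$) (Local two-point uniqueness) For each $x_0\in I$, $\xi\in\mathbf{R}^n$ and compact interval $K\subset I$, there is a bounded neighborhood $N$ of $\xi$ with the following property. If $u,v\in\mathcal{S}$ satisfy $J_nu(x_0),J_nv(x_0)\in N$, and $u=v$ on $(x_0^{n-k},\tau^k)$ for some $\tau\in K\setminus\{x_0\}$ and $1\leq k\leq n-1$, then $u$ and $v$ coincide between $x_0$ and $\tau$.
\item (A$_{dist}$) ($n$-point uniqueness) Every $X\in I^n$ with $n$ distinct nodes is determining.
\end{itemize}
These assumptions, as well as (A$_{ext}$) and (U$_k$), are invariant under the change of variable $x\mapsto-x$. So in proving (U$_k$) it is enough to treat nodes to the right of the base point.

The following connectedness property is the main step of the induction.\\\\
\textbf{Lemma 3.1} \emph{Let $2\leq k\leq n-1$, $m=n-k$, and assume (U$_{k-1}$). Let $u\in\mathcal{S}$, $R\in I^{k-1}$ and $a<x_0<\min R$. Then}
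$$O:=\{y^{(m)}(x_0):\ y\in\mathcal{S},\ y=u\ \textmd{on}\ (x_0^m,R)\}$$
\emph{is an open interval. The solution $y_s$ corresponding to $s\in O$ is unique on $[x_0,\max R]$, and $J_ny_s$ depends continuously on $s$, uniformly on this interval.}\\\\
\emph{Proof.} The tuple $X:=(x_0^{m+1},R)$ is determining. This gives the uniqueness of $y_s$, and Lemma 2.3 gives the continuous dependence and the openness of $O$.

Suppose that $s_-<s_+$ belong to $O$ and that $[s_-,s_+]\not\subset O$. Let $s_*$ be the least point of $[s_-,s_+]\setminus O$. Choose $s_i\in(s_-,s_*)$ with $s_i\to s_*$, and put $y_i:=y_{s_i}$. Since $s_*\notin O$,
$$(y_i)\ \textmd{has no convergent subsequence.}\eqno(3.1)$$
Fix a small $\delta>0$. For all large $i$, the function $y_i^{(m)}$ must leave $(s_-,s_+)$ somewhere in $[x_0,x_0+\delta]$. Otherwise, since $J_my_i(x_0)=J_mu(x_0)$, a subsequence would have $J_{m+1}y_i$ bounded on this interval, and Proposition 2.5 would contradict (3.1).

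Thus the first point $x_i>x_0$ at which $y_i^{(m)}\in\{s_-,s_+\}$ exists for large $i$, and $x_i\to x_0$. As $y_i^{(m)}$ is uniformly bounded on $[x_0,x_i]$, we have $J_my_i(x_i)\to J_mu(x_0)$. Along a subsequence, $y_i^{(m)}(x_i)$ equals a fixed $s\in\{s_-,s_+\}$. The tuples $X_i:=(x_i^{m+1},R)$ are determining for large $i$, and $y_i=u$ on $R$. Hence $H_{X_i}y_i\to H_Xy_s$ along this subsequence, and Lemma 2.3(ii) contradicts (3.1).\ \ $\Box$\\

The next lemma brings $k$ common zeros together. It is a form of the classical mean value theorem for divided differences with respect to an interpolating family. Only local solvability is needed for it.\\\\
\textbf{Lemma 3.2} \emph{Let $2\leq k\leq n-1$, $m=n-k$, and assume (A$_{loc}$) and (U$_{k-1}$). Let $u\in\mathcal{S}$ and $K=[c,d]$, where $a<x_0<c\leq d<b$. Then there is $\varepsilon>0$ with the following property. If $v,w\in\mathcal{S}$ satisfy $|J_nv-J_nu|<\varepsilon$ and $|J_nw-J_nu|<\varepsilon$ on $[x_0,d]$, and $v=w$ on $(x_0^m,T)$ for some $T\in K^k$, then $v^{(m)}(x_0)=w^{(m)}(x_0)$.}\\\\
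\emph{Proof.} \textbf{Step 1.} Take $N$ from (A$_{loc}$) for $x_0$, $K$ and $\xi=J_nu(x_0)$. If $\varepsilon$ is small, then $J_nv(x_0)\in N$, and for each $R\in K^{k-1}$ there is $W_R\in\mathcal{S}$ with $J_nW_R(x_0)\in N$ and
$$W_R=w\ \textmd{on}\ (x_0^{m+1}),\ \ \ \ W_R=v\ \textmd{on}\ R.\eqno(3.2)$$
Indeed, counterexamples with $\varepsilon_i\to0$ and $R_i\to R$ would contradict Lemma 2.3(i) for $u$ and the determining tuple $(x_0^{m+1},R)$. By (U$_{k-1}$), all solutions satisfying (3.2) coincide on $[x_0,\max R]$. In particular, all of them have initial data in $N$, and $W_R$ may denote any of them.

Let $\mathcal{Z}$ be the set of all $T'\in K^k$ for which some $W\in\mathcal{S}$ satisfies
$$W=w\ \textmd{on}\ (x_0^{m+1}),\ \ \ \ W=v\ \textmd{on}\ T'.\eqno(3.3)$$
It contains $T$. It is closed by Lemma 2.2, because every such $W$ has initial data in $N$. Among the $T'\in\mathcal{Z}$ for which the length of $[T']$ is least, choose one with the fewest entries equal to an endpoint of $[T']$. Let $W$ satisfy (3.3) for this $T'$.

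\textbf{Step 2.} We show that $[T']$ is a point. Suppose that $[T']=[\alpha,\beta]$ with $\alpha<\beta$, and write $T'=(Q,\alpha,\beta)$, $Q\in K^{k-2}$. On the convex set $\Delta:=\{(t,t'):\alpha\leq t<t'\leq\beta\}\setminus\{(\alpha,\beta)\}$, define
$$D(t,t'):=(v-W_{(Q,t')})[Q,t].$$
The nodes of $(Q,t)$ lie in the interval on which $W_{(Q,t')}$ is unique, so $D$ is well defined. It is continuous: if $t_i'\to t'$, then the sequence $W_{(Q,t_i')}$ is relatively compact, and its limit points satisfy (3.2) with $R=(Q,t')$.

If $D(t,t')=0$, then by (2.1) the function $v-W_{(Q,t')}$ vanishes on both $(Q,t)$ and $(Q,t')$. Since $t\neq t'$, it vanishes on $(Q,t,t')$. This tuple belongs to $\mathcal{Z}$, lies in $[\alpha,\beta]$, and has fewer entries in $\{\alpha,\beta\}$ than $T'$, contrary to our choice. Hence $D$ has a constant nonzero sign on $\Delta$.

Fix $\gamma\in(\alpha,\beta)$ and put $e(x):=(W_{(Q,\gamma)}-W)[Q,x]$. Since $W$ is an admissible choice of $W_{(Q,\beta)}$ and $W=v$ on $(Q,\alpha)$, we have
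$$e(\alpha)=-D(\alpha,\gamma),\ \ \ \ e(\gamma)=D(\gamma,\beta).$$
So $e(x)=0$ for some $x\in(\alpha,\gamma)$, which means that $W_{(Q,\gamma)}=W$ on $(x_0^{m+1},Q,x)$. By (U$_{k-1}$), these two solutions coincide on $[x_0,\max(Q,x)]$. This interval contains $Q$ and $\alpha$, so $e(\alpha)=0$, a contradiction.

\textbf{Step 3.} We now have $T'=(\tau^k)$ for some $\tau\in K$. By (3.3), $W=v$ on $(x_0^m,\tau^k)$, and both solutions have initial data in $N$. By (A$_{loc}$) they coincide on $[x_0,\tau]$. Therefore $v^{(m)}(x_0)=W^{(m)}(x_0)=w^{(m)}(x_0)$.\ \ $\Box$\\\\
\textbf{Theorem 3.3} \emph{If (A$_{loc}$) holds, then every $X\in I^n$ is determining.}\\\\
\emph{Proof.} \textbf{Step 1.} We prove (U$_1$). Let $u=v$ on $(x_0^{n-1},t)$ with $t>x_0$. If $J_nu(x_0)=J_nv(x_0)$, then (A$_{loc}$) applies directly. Otherwise we may assume that $u^{(n-1)}(x_0)<v^{(n-1)}(x_0)$. Subdivide the segment from $J_nu(x_0)$ to $J_nv(x_0)$ so finely that any two consecutive points lie in one of the neighborhoods given by (A$_{loc}$) for $K=[x_0,t]$. Let $y_0=u,y_1,\dots,y_l=v$ be solutions with these initial data. Each difference $y_{i+1}-y_i$ is positive immediately to the right of $x_0$, so by (A$_{loc}$) it has no zero in $(x_0,t]$. Summing, we get $v(t)>u(t)$, a contradiction.

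\textbf{Step 2.} Let $2\leq k\leq n-1$, $m=n-k$, and assume (U$_{k-1}$). Let $u=v$ on $(x_0^m,T)$, where $T\in I^k$ and $x_0<\min T$. Write $T=(R,t)$ with $t=\min T$, so that $\max R=\max T$. Take $O$ and $y_s$ from Lemma 3.1. The function $\psi(s):=y_s[T]$ is well defined and continuous on $O$. By (2.1), $\psi(s)=\psi(s')$ means that $y_s=y_{s'}$ on $(x_0^m,T)$. Thus $\psi$ is locally injective by Lemma 3.2, applied with $K=[T]$ near each $y_s$. Since $O$ is an interval, $\psi$ is strictly monotone. As $u[T]=v[T]$, we conclude that $u^{(m)}(x_0)=v^{(m)}(x_0)$. By (U$_{k-1}$), $u$ and $v$ coincide on $[x_0,\max T]$. This proves (U$_k$), and the theorem follows by induction.\ \ $\Box$

\section{Existence for multipoint problems}
We first derive the compactness condition of Jackson and Schrader (see \cite{Ag}) from Proposition 2.5, by raising the order of the equation.\\\\
\textbf{Lemma 4.1} \emph{Let every $X\in I^n$ be determining. Then each sequence in $\mathcal{S}$ which is uniformly bounded on a nondegenerate interval has a convergent subsequence.}\\\\
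\emph{Proof.} The equation $Y^{(n+1)}=f(x,Y',\dots,Y^{(n)})$ satisfies (A$_{ext}$). We check (U$_{n-1}$) for it. Let two of its solutions $Y,\tilde Y$ be equal on $(x_0^2,T)$, where $T\in I^{n-1}$ lies, say, to the right of $x_0$. Put $d:=\max T$ and $z:=Y'-\tilde Y'$. By Rolle's theorem, $z$ vanishes on an $n$-tuple containing $x_0$. This tuple is determining for (1.1), so $J_nz(x_0)=0$. If $z(t)=0$ for some $t>x_0$, then $z$ vanishes on $[x_0,t]$, because $(x_0^{n-1},t)$ is determining. Hence $z$ does not change sign on $[x_0,d]$. Its integral over this interval is zero, so $Y$ and $\tilde Y$ coincide there.

Now apply Proposition 2.5, with order $n+1$ and $m=1$, to the functions $\int_c^xy_i(t)dt$, where $(y_i)$ is the given sequence and $c$ is a point of the given interval.\ \ $\Box$\\

The next proof adapts the method of counting zeros of Hartman \cite{H58,H71} and Klaasen \cite{K73}. For a node $\tau$ of $X$, let $X^\tau$ be the tuple obtained from $X$ by lowering the multiplicity of every other node by one.\\\\
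\textbf{Lemma 4.2} \emph{Let every $n$-tuple be determining. Let $X=(T,\tau)\in I^n$, and assume that $X^\tau$ is solvable. Then for each $u\in\mathcal{S}$ and $r\in\mathbf{R}$ there is $y\in\mathcal{S}$ with $y=u+r\omega_T$ on $X$.}\\\\
\emph{Proof.} The set of admissible $r$ contains $0$ and is open by Lemma 2.3(i). Suppose that it is not $\mathbf{R}$. Then a strictly monotone sequence of admissible numbers $r_i$ converges to an inadmissible $r_*$. After replacing $y$ by $-y$ in (1.1) if necessary, we may assume that $r_i$ increases. The corresponding solutions $y_i$ have no convergent subsequence. By Lemma 2.2, we may therefore assume that their initial data at some fixed node of $T$ are pairwise distinct.

Put $q_i:=(y_i-u)[T,\cdot]$, so that $y_i=u+\omega_Tq_i$ and $q_i(\tau)=r_i$. For $i\neq j$, the continuous function $q_i-q_j$ has no zero in $I$, since $(T,x)$ is determining for each $x$. Hence the sequence $(q_i)$ is increasing, and Lemma 4.1 gives
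$$\max_Kq_i\to\infty\ \ \ \textmd{for every nondegenerate compact interval}\ K\subset I.\eqno(4.1)$$
Let $p:=u+(r_*+1)\omega_T$, and choose $w\in\mathcal{S}$ with $w=p$ on $X^\tau$. Then
$$y_i-w=\omega_T\,(q_i-r_*-1)+(p-w).$$
Fix disjoint compact intervals $V_t\subset I$ centered at the distinct nodes $t$ of $X$. If $t$ has multiplicity $\mu$ in $X$, then $y_i-w$ vanishes to order at least $\mu-1$ at $t$. We claim that for large $i$ it has at least $\mu$ zeros in $V_t$, counted with multiplicity.

For $t=\tau$, the function $\rho:=(p-w)/\omega_T$ extends continuously to $V_\tau$ with $\rho(\tau)=0$. The quotient $(y_i-w)/\omega_T=q_i-r_*-1+\rho$ is negative at $\tau$. By (4.1), it is positive somewhere in $V_\tau$ for large $i$. So it has a zero different from $\tau$.

For $t\neq\tau$, the function $\rho:=(x-t)(p-w)/\omega_T$ extends continuously to $V_t$. By (4.1), for large $i$ the function
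$$(x-t)(y_i-w)/\omega_T=(x-t)(q_i-r_*-1)+\rho$$
takes both signs in $V_t$, so it has a zero. This is either a further zero of $y_i-w$, or it is $t$, in which case $y_i-w$ vanishes to order at least $\mu$ at $t$. The claim follows.

Thus for large $i$ we have $y_i=w$ on an $n$-tuple lying in a fixed compact set. So $J_ny_i=J_nw$ at a point of this set. By Lemma 2.2, $(y_i)$ has a convergent subsequence, a contradiction.\ \ $\Box$\\

We can now state the main result.\\\\
\textbf{Theorem 4.3} \emph{Let $n\geq2$ and let (A$_{ext}$) hold. Then the following are equivalent:}

\emph{(i) two-point uniqueness (A$_{two}$);}

\emph{(ii) local two-point uniqueness (A$_{loc}$);}

\emph{(iii) $n$-point uniqueness (A$_{dist}$);}

\emph{(iv) every conjugate problem (1.1)--(1.2) has a solution, and this solution is unique on $[x_1,x_r]$.}\\\\
\emph{Proof.} Clearly (iv) implies (iii), and (i) implies (ii). That (iii) implies (i) is Proposition A.3 in the appendix. Assume (ii). By Theorem 3.3, every $X\in I^n$ is determining. We prove that $X$ is solvable by induction on its excess $e(X)$, the number of its entries minus the number of its distinct nodes.

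If $e(X)=0$, then $X^\tau=(\tau)$ is solvable for every node $\tau$. Lemma 4.2 allows us to change the value of a solution at $\tau$ arbitrarily while keeping its values at the other nodes. Starting from any solution and doing this $n$ times, we attain any data.

If $e(X)>0$, write $X=(T,\tau)$, where $\tau$ is a repeated node. Adding a new node to $T$ gives an $n$-tuple of smaller excess, so $T$ is solvable. If $\tau$ is the only repeated node, then $X^\tau$ consists of copies of $\tau$ and is solvable. Otherwise $e(X^\tau)<e(X)$, and we see that $X^\tau$ is solvable by completing it to an $n$-tuple with distinct new nodes. Given a polynomial $P$, choose $u\in\mathcal{S}$ with $u=P$ on $T$. Then $P=u+r\omega_T$ on $X$ for $r=(P-u)[X]$, and Lemma 4.2 gives the required solution.\ \ $\Box$\\

When $f(x,\xi_0,\dots,\xi_{n-1})$ has continuous partial derivatives in $\xi_0,\dots,\xi_{n-1}$, the variational equation along $u\in\mathcal{S}$ is
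$$z^{(n)}=\sum_{j=0}^{n-1}\frac{\partial f}{\partial\xi_j}(x,J_nu(x))\,z^{(j)}.\eqno(4.2)$$
\textbf{Corollary 4.4} \emph{Let (A$_{ext}$) hold, and let the derivatives $\partial f/\partial\xi_j$ exist and be continuous. Then every conjugate problem has exactly one solution if and only if (4.2) is disconjugate on $I$ for every $u\in\mathcal{S}$.}\\\\
\emph{Proof.} Initial value problems now have unique solutions. Let all the equations (4.2) be disconjugate, and suppose that (A$_{loc}$) fails for some $x_0,\xi,K$. Then there are $k$, points $\tau_i\to\tau\in K$, and solutions $u_i\neq v_i$ which are equal on $(x_0^{n-k},\tau_i^k)$ and converge to the solution $u$ with $J_nu(x_0)=\xi$. The functions $(v_i-u_i)/|J_n(v_i-u_i)(x_0)|$ solve linear equations whose coefficients converge locally uniformly to those of (4.2). A subsequence converges to a nontrivial solution of (4.2) which vanishes on $(x_0^{n-k},\tau^k)$, a contradiction. So Theorem 4.3 applies.

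For the converse we use a theorem of Sherman \cite{S69}: a linear equation with continuous coefficients which is not disconjugate on an open interval has a solution with $n$ simple zeros there. Suppose that (4.2) has such a solution $z$. Let $u_\varepsilon\in\mathcal{S}$ have initial data $J_nu(x_0)+\varepsilon J_nz(x_0)$ at some $x_0\in I$. Then $(u_\varepsilon-u)/\varepsilon\to z$ locally uniformly. So $u_\varepsilon-u$ has $n$ distinct zeros for small $\varepsilon\neq0$, and uniqueness fails.\ \ $\Box$\\\\
\textbf{Remark 4.5} \emph{The main new implications in Theorem 4.3 are those from (i) and (ii) to (iii) and (iv). They do not use the appendix. When initial value problems have unique solutions, the passage from (iii) to (iv) is the known theorem of \cite{H71,K73,J73b,Ag}. Without that hypothesis, see \cite{JS} for $n=3$ and \cite{K76} for problems with distinct nodes. For earlier relations between (1.1) and its variational equations we refer to Spencer \cite{Sp}. In Corollary 4.4, the sufficiency is the substantial part. It is not a consequence of the mean value theorem, which represents $v-u$ as a solution of an equation with averaged coefficients, and this need not be one of the equations (4.2).}

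\section{A counterexample for $(n-1,1)$ problems}
For $(p,q)\in\mathbf{R}^2$, let
$$L(p,q):=\frac{1+p^2+\sqrt{(1+p^2)^2+4q^2}}{2},$$
which is the positive root of
$$L^2-(1+p^2)L-q^2=0.\eqno(5.1)$$
We consider on $I=\mathbf{R}$ the autonomous real analytic equation
$$y^{(n)}=-L\big(y^{(n-2)},y^{(n-1)}\big)\,y^{(n-2)}.\eqno(5.2)$$
\textbf{Theorem 5.1} \emph{Let $n\geq7$ and $x_1<x_2$.}

\emph{(i) Every initial value problem for (5.2) has a unique solution, and it exists on $\mathbf{R}$.}

\emph{(ii) For each $0\leq j\leq n-7$ and all data, the problem (5.2), (1.3) has at most one solution.}

\emph{(iii) For each such $j$, this problem has no solution if $c_0=\dots=c_{n-2}=0$ and}
$$|c_{n-1}|\geq\frac{2(x_2-x_1)^{n-3-j}}{(n-3-j)!}.$$
\emph{Proof.} We may assume that $x_1=0$. Put $p:=y^{(n-2)}$ and $q:=y^{(n-1)}$, so that $p'=q$ and $q'=-Lp$.

Proof of (i): Uniqueness follows from smoothness. Differentiating (5.1) along a solution gives $(2L-1-p^2)L'=2Lpq+2qq'=0$. Since $2L>1+p^2$, $L$ is constant along the solution. So $p''=-Lp$ is a linear equation with constant coefficients, and the solution exists on $\mathbf{R}$.

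Proof of (iii): By (5.1), $|q|<L$. Hence
$$|y^{(n-3)}(x)-y^{(n-3)}(0)|=\Big|\int_0^xp(t)dt\Big|=\frac{|q(0)-q(x)|}{L}<2.\eqno(5.3)$$
Integrating $n-3-j$ times gives (iii).

Proof of (ii): Fix $J_{n-1}y(0)$, and in particular $p_0:=p(0)$. Put $\sigma:=q(0)/L$. By (5.1),
$$L=\frac{1+p_0^2}{1-\sigma^2},\ \ \ \ q(0)=\frac{(1+p_0^2)\sigma}{1-\sigma^2}.$$
So $\sigma\in(-1,1)$ parametrizes bijectively all the solutions with the given $J_{n-1}y(0)$. With $\beta:=\sigma/(1-\sigma^2)$, we have
$$\partial_\sigma L=2\beta L,\ \ \ \ \sigma\beta L=\beta^2(1+p_0^2).\eqno(5.4)$$
The function $p$ has the Laplace transform $(p_0s+\sigma L)/(s^2+L)$, $s>0$. Since $\partial_\sigma p$ grows at most linearly in $x$, locally uniformly in $\sigma$, we may differentiate under the integral. By (5.4), the transform of $\partial_\sigma p$ is
$$L\,\frac{(1+2\sigma\beta)s^2-2\beta p_0s+L}{(s^2+L)^2}.\eqno(5.5)$$
Let $g(x):=(1-\cos(\sqrt{L}x))/L$, whose transform is $s^{-1}(s^2+L)^{-1}$. The convolution $h(x):=\int_0^xg(x-t)g(t)dt$ is positive for $x>0$. Put
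$$E(x):=\frac12\int_0^x(x-t)^2h(t)dt.$$
Then $E$ has the transform $s^{-5}(s^2+L)^{-2}$, and $E(0)=E'(0)=0$. The function $y^{(n-7)}$ is the fivefold integral of $p$ plus a polynomial independent of $\sigma$. Therefore (5.5) gives
$$\partial_\sigma y^{(n-7)}=L\big[(1+2\sigma\beta)E''-2\beta p_0E'+LE\big],\ \ \ x\geq0.$$
We have $E'(x)=\int_0^x(x-t)h(t)dt$ and $E''(x)=\int_0^xh(t)dt$, so the Cauchy--Schwarz inequality yields $(E')^2\leq2EE''$. Since $\sigma\beta\geq0$, it follows from (5.4) that
$$2\sigma\beta E''+LE\geq2\sqrt{2\sigma\beta L\,EE''}\geq2\sqrt{\sigma\beta L}\,E'\geq2|\beta p_0|E'.$$
Thus $\partial_\sigma y^{(n-7)}(x)\geq LE''(x)>0$ for $x>0$. By integration, $y^{(j)}(x_2)$ is strictly increasing in $\sigma$ for every $j\leq n-7$. This proves (ii).\ \ $\Box$\\\\
\textbf{Remark 5.2} \emph{For $n\geq8$, Theorem 5.1 covers both $j=0$ and $j=1$, and so it disproves the conjecture in \cite{EH22}. We do not claim that this order is the smallest possible. Equation (5.2) is invariant under $x\mapsto-x$, so it satisfies (U$_1$), that is, uniqueness holds for the $(1,n-1)$ problems too. By (5.3), the solutions with $J_{n-1}y(0)=0$ have $J_{n-2}y$ uniformly bounded on compact intervals, but they do not form a relatively compact set. Hence, under (U$_1$), the bound on $J_{n-1}y$ in Proposition 2.5 cannot be weakened by one derivative.}\\

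\begin{center}
\textbf{Appendix: From $n$-point uniqueness to two-point uniqueness}
\end{center}

Jackson \cite{J73b} proved that (A$_{dist}$) implies (A$_{two}$) when initial value problems have unique solutions. We prove this under (A$_{ext}$) alone. There is nothing to prove for $n=2$. Throughout the appendix, $n\geq3$, (A$_{dist}$) holds, $u,v\in\mathcal{S}$ and $z:=v-u$.\\\\
\textbf{Lemma A.1} \emph{(U$_1$) holds.}\\\\
\emph{Proof.} Let $z=0$ on $(\tau^{n-1},d)$ with $d>\tau$. Suppose first that $z^{(n-1)}(\tau)=0$. The function equal to $u$ on $(a,\tau]$ and to $v$ on $[\tau,b)$ is then a solution. It agrees with $u$ at $d$ and at any $n-1$ points to the left of $\tau$. By (A$_{dist}$), $z$ vanishes on $[\tau,d]$.

Otherwise we may assume that $z^{(n-1)}(\tau)=2c\,(n-1)!$ with $c>0$. For large $\Lambda$, each of the polynomials
$$p_\pm(t):=ct^{n-1}\pm\Lambda(t-1)(t-2)\cdots(t-n+2)$$
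has $n-1$ simple real zeros: one near each of $1,\dots,n-2$, and one of large modulus. Fix such a $\Lambda$, and let $(-A,A)$ contain all these zeros. For $0<\delta\leq1$, let $w_\delta\in\mathcal{S}$ have the same initial data at $\tau$ as $u(x)+\delta^{n-1}p_+((x-\tau)/\delta)$. These data are bounded, so by Lemma 2.2 the derivatives $w_\delta^{(n)}$ are uniformly bounded near $\tau$. By Taylor's formula, as $\delta\to0$,
$$\delta^{1-n}(w_\delta-u)(\tau+\delta t)\to p_+(t),\ \ \ \ \delta^{1-n}(v-w_\delta)(\tau+\delta t)\to p_-(t),$$
uniformly for $|t|\leq A$. So for small $\delta$, each of $w_\delta-u$ and $v-w_\delta$ has $n-1$ distinct zeros to the left of $\tau+A\delta<d$ and is positive at $\tau+A\delta$. By (A$_{dist}$), both stay positive on $[\tau+A\delta,b)$. Hence $z(d)>0$, a contradiction.\ \ $\Box$\\

It follows from Lemma A.1 that if $z$ vanishes at both ends of a compact interval, but not on the whole interval, then all its zeros there have order less than $n$. The sign of $z$ near such a zero $t$ is then determined by $J_nz(t)$.\\\\
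\textbf{Lemma A.2} \emph{Let $z=0$ on $T\in I^{n-1}$. Let $p$ be an interior point of $[T]$ such that $z(p)\neq0$ and $(T,p)$ is determining. Then at each node $t$ of $T$, the order of $z$ has the same parity as the multiplicity of $t$ in $T$.}\\\\
\emph{Proof.} \textbf{Step 1.} Let the nodes of $T$ be distinct, and suppose that the order at $t$ is even. We may assume that $z>0$ in a punctured neighborhood of $t$. By Lemma 2.3(i), there are solutions $w_i$ with $w_i(t)=v(t)-1/i$ and $w_i=v$ at the other nodes of $(T,p)$. A subsequence converges to some $w\in\mathcal{S}$ with $J_nw=J_nv$ on $[T]$. So $w-u$ is positive at $t\pm\eta$ for a fixed small $\eta>0$. For large $i$ in this subsequence, $w_i-u$ has a zero in each of $(t-\eta,t)$ and $(t,t+\eta)$, and it vanishes at the other $n-2$ nodes of $T$. By (A$_{dist}$), it vanishes on $[T]$. This contradicts $w_i(p)=v(p)\neq u(p)$.

Thus $z$ changes sign at every node. By (A$_{dist}$), it has no other zero in $I$. Consequently $z[T,\cdot]$ does not take both signs on $I$.

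\textbf{Step 2.} In the general case, choose $T_i\to T$ with distinct nodes. By Lemma 2.3(i), there are solutions $w_i$ with $w_i=u$ on $T_i$ and $w_i(p)=v(p)$. A subsequence converges to some $w\in\mathcal{S}$ with $J_nw=J_nv$ on $[T]$. By Step 1, $(w_i-u)[T_i,\cdot]$ does not take both signs for large $i$. Neither does its limit $(w-u)[T,\cdot]=(w-u)/\omega_T$. At each node, $w-u$ has the same order as $z$, and this order is less than $n$. The assertion follows.\ \ $\Box$\\\\
\textbf{Proposition A.3} \emph{(A$_{dist}$) implies (A$_{two}$).}\\\\
\emph{Proof.} We say that $X\in I^n$ is of type $r$ if it has $r$ distinct nodes $x_1<\dots<x_r$, of which only $x_1$ and $x_r$ may be repeated. Tuples of type $n$ are determining by assumption, and we have to reach type $2$. So let $2\leq r<n$, and let all tuples of type $r+1$ be determining.

Let $X$ be of type $r$, and let $\mu$ and $\nu$ be the multiplicities of $x_1$ and $x_r$. By symmetry we may assume that $\mu\geq2$. Suppose that $z=0$ on $X$, but $z(p)\neq0$ for some $p\in(x_1,x_r)$. Let $T$ be $X$ with one copy of $x_1$ removed. Then $(T,p)$ is of type $r+1$. By Lemma A.2, the order of $z$ has the parity of $\mu-1$ at $x_1$, has the parity of $\nu$ at $x_r$, and is odd at the other nodes. If $\nu\geq2$, we could remove a copy of $x_r$ instead, and the order at $x_1$ would have the parity of $\mu$. Hence $\nu=1$, and $z$ changes sign at each of the $n-\mu$ points $x_2,\dots,x_r$.

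Fix $d\in(x_r,b)$. By Lemma A.1, $(x_1^{n-1},d)$ is determining. Let $R_i$ be tuples of $\mu$ distinct points converging to $x_1$. Then $H_{R_i}z\to0$. Apply Lemma 2.3(i) to $v$, the tuples $(R_i,x_1^{n-1-\mu},d)$ and the functions $v-H_{R_i}z$. We obtain $w_i\in\mathcal{S}$ with $w_i=u$ on $R_i$ and $w_i\to v$ uniformly on $[x_1,d]$. For large $i$, the function $w_i-u$ has $\mu$ distinct zeros near $x_1$ and a zero near each of $x_2,\dots,x_r$, while $w_i(p)\neq u(p)$. This contradicts (A$_{dist}$). So $X$ is determining.\ \ $\Box$

\begin{thebibliography}{99}
\bibitem{Ag} R. P. Agarwal, Compactness condition for boundary value problems, Proceedings of Equadiff 9 (Brno, 1997), Part 1, Masaryk University, Brno, 1998, 1--23.
\bibitem{ABLP} S. Agronsky, A. M. Bruckner, M. Laczkovich, D. Preiss, Convexity conditions and intersections with smooth functions, Trans. Amer. Math. Soc. 289 (1985), 659--677.
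\bibitem{BW} R. P. Boas, D. V. Widder, Functions with positive differences, Duke Math. J. 7 (1940), 496--503.
\bibitem{EH20} P. W. Eloe, J. Henderson, Two-point boundary value problems for ordinary differential equations, uniqueness implies existence, Proc. Amer. Math. Soc. 148 (2020), 4377--4387.
\bibitem{EH22} P. W. Eloe, J. Henderson, Corrigenda to ``Two-point boundary value problems for ordinary differential equations, uniqueness implies existence'', Proc. Amer. Math. Soc. 150 (2022), 3649--3654.
\bibitem{H58} P. Hartman, Unrestricted $n$-parameter families, Rend. Circ. Mat. Palermo (2) 7 (1958), 123--142.
\bibitem{Hb} P. Hartman, Ordinary Differential Equations, Wiley, New York, 1964.
\bibitem{H71} P. Hartman, On $N$-parameter families and interpolation problems for nonlinear ordinary differential equations, Trans. Amer. Math. Soc. 154 (1971), 201--226.
\bibitem{HJ} J. Henderson, L. Jackson, Existence and uniqueness of solutions of $k$-point boundary value problems for ordinary differential equations, J. Differential Equations 48 (1983), 373--385.
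\bibitem{J73a} L. K. Jackson, Existence and uniqueness of solutions of boundary value problems for third order differential equations, J. Differential Equations 13 (1973), 432--437.
\bibitem{J73b} L. K. Jackson, Uniqueness of solutions of boundary value problems for ordinary differential equations, SIAM J. Appl. Math. 24 (1973), 535--538.
\bibitem{JS} L. Jackson, K. Schrader, Existence and uniqueness of solutions of boundary value problems for third order differential equations, J. Differential Equations 9 (1971), 46--54.
\bibitem{K73} G. A. Klaasen, Existence theorems for boundary value problems for $n$th order ordinary differential equations, Rocky Mountain J. Math. 3 (1973), 457--472.
\bibitem{K76} G. A. Klaasen, An existence theorem for boundary value problems of nonlinear ordinary differential equations, Proc. Amer. Math. Soc. 61 (1976), 81--84.
\bibitem{LO} A. Lasota, Z. Opial, On the existence and uniqueness of solutions of a boundary value problem for an ordinary second-order differential equation, Colloq. Math. 18 (1967), 1--5.
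\bibitem{Le} A. Yu. Levin, Non-oscillation of solutions of the equation $x^{(n)}+p_1(t)x^{(n-1)}+\dots+p_n(t)x=0$, Russian Math. Surveys 24 (1969), no. 2, 43--99.
\bibitem{S65} T. L. Sherman, Properties of solutions of $n$th order linear differential equations, Pacific J. Math. 15 (1965), 1045--1060.
\bibitem{S69} T. L. Sherman, Conjugate points and simple zeros for ordinary linear differential equations, Trans. Amer. Math. Soc. 146 (1969), 397--411.
\bibitem{Sp} J. D. Spencer, Relations between boundary value functions for a nonlinear differential equation and its variational equations, Canad. Math. Bull. 18 (1975), 269--276.
\end{thebibliography}

\end{document}
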